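\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Left}{\mathcal L}
\newcommand{\Right}{\mathcal R}

\title{A quadratic pumping lemma for self-assembled paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial pumping bound for the noncooperative, or temperature~1, abstract Tile Assembly Model. Meunier, Regnault and Woods showed that every sufficiently wide or tall path is \emph{pumpable} (one of its segments can be repeated forever) or \emph{fragile} (another assembly can block it). For a tile set $T$ and a seed $\sigma$, their threshold is $(8|T|)^{4|T|+1}(5|\sigma|+6)$. We lower it to $4(|T|+1)(2|T|+|\sigma|)$, with the same conclusion and no additional hypothesis on the system.

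The proof has two parts. First, a path that is neither pumpable nor fragile lies in a straight strip of thickness $O(|T|+|\sigma|)$. Second, in a strip of thickness $h$, such a path gets only $O(|T|h)$ columns past the seed. Each of these two statements is optimal up to a constant factor. For the threshold itself, a gap remains to the known lower bound $\Omega(|\sigma|+|T|\log|T|)$.
\end{abstract}

\section{Introduction}

A set of self-assembling tiles is a program, and the structure it builds is the output. A basic question about such a programming language is how large an output a short program can produce while keeping control of it. In Winfree's abstract Tile Assembly Model (aTAM)~\cite{Win}, square tiles with glues on their sides attach one at a time to a seed, and the size of the program is the number of tile types.

The answer depends on the attachment rule. If a tile can be required to match two neighbours, then tile sets can run Turing machines, and very small tile sets build very large shapes~\cite{Win,RW}. In the \emph{noncooperative} model one matching side is always enough. A path that uses a tile type twice can then try to repeat the segment between the two occurrences, as a finite automaton would. Only a collision can stop the repetition. In three dimensions, collisions suffice for universal computation~\cite{CFS}. This paper is about how far they can carry a path in the plane.

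\subsection{Main result}

Informally, a path is \emph{pumpable} if one of its segments can be repeated forever without collision, and \emph{fragile} if the system can put a different tile on one of its positions. Meunier, Regnault and Woods~\cite[Theorem~1.1]{MRW} proved that every producible path of width or height at least $(8|T|)^{4|T|+1}(5|\sigma|+6)$ is pumpable or fragile. They left open the problem of reducing this exponential bound. We make it quadratic.

\begin{theorem}\label{thm:main}
Let $\mathcal T=(T,\sigma,1)$ be a tile assembly system. Every producible path of $\mathcal T$ whose width or height is at least
\[
4(|T|+1)(2|T|+|\sigma|)
\]
is pumpable or fragile.
\end{theorem}

The system need not be directed, its terminal assemblies may be infinite, and the seed is arbitrary. The proof uses only the Manhattan diameter $s$ of the seed, which is at most $|\sigma|-1$, and $|\sigma|$ may be replaced by $s+1$ in the bound.

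Call a finite producible path \emph{rigid} if it is neither pumpable nor fragile. Theorem~\ref{thm:main} follows from two facts about rigid paths. The first says that they are almost straight.

\begin{theorem}\label{thm:strip}
Let $P$ be a rigid path, and put the origin at a tile of the seed. Possibly after exchanging the two axes, there is a slope $\mu\in[-1,1]$ such that every position $(x,y)$ of $\sigma\cup P$ satisfies
\[
|y-\mu x|\le 2|T|+s .
\]
\end{theorem}

This is optimal up to a constant factor, as shown by an L-shaped seed, or by an L-shaped path with a separate glue for each bond. The second fact determines how far a rigid path can travel in a strip. A \emph{strip of thickness $h$} is a set $\{(x,y): y_0\le y-\mu x\le y_0+h\}$, where $h$ is a positive integer.

\begin{theorem}\label{thm:reach}\leavevmode
\begin{enumerate}
\item[(a)] If $P$ is rigid and $\sigma\cup P$ lies in a strip of thickness $h$, then $P$ reaches at most $2|T|(h+2)+3$ columns east of the seed.
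\item[(b)] For all integers $\ell,m\ge1$ there is a directed system with $8(\ell+3)$ tile types and a rigid path $P$, such that $\sigma\cup P$ lies in $12m$ consecutive rows and $P$ reaches $m\ell+3$ columns east of the seed.
\end{enumerate}
\end{theorem}

As in~\cite{MRW}, the main theorem transfers to the two-handed model (2HAM), where the previous bound was $(88|T|)^{4|T|+1}$.

\begin{corollary}\label{cor:2ham}
In the temperature~1 2HAM with tile set $T$, every path whose width or height is at least $4(|T|+1)(2|T|+1)$ is pumpable or fragile.
\end{corollary}

\subsection{Relationship with prior work}

Doty, Patitz and Summers~\cite{DPS} conjectured a pumping lemma for directed systems, that is, systems with a single terminal assembly. Meunier and Regnault~\cite{MR13} gave a pumping lemma with a very large bound. The exponential bound of~\cite{MRW} is, to our knowledge, the best published one for general systems. It is the basis of the classification of directed systems in~\cite{MR20}, which treats the bound as a parameter, so Theorem~\ref{thm:main} can be substituted there.

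Ivanov and Regnault~\cite{IR} proved that if a system is directed \emph{and} its terminal assembly is finite, then that assembly has width and height at most $7|\sigma|+58|T|+30$. No linear bound holds in the setting of Theorem~\ref{thm:main}. Meunier and Regnault~\cite{MR19} built systems with a one-tile seed whose terminal assemblies are all finite and share a path of width $\Theta(|T|\log|T|)$, and such a path is rigid. A path along a closed corridor of the seed, with a single tile type, gives the lower bound $\Omega(|\sigma|)$.

Several ideas used below come from these papers. Visibility was developed in~\cite{MR13,MW}. Shields, spans, and the use of a path that can grow in two translations are taken from~\cite{MRW}, with precursors in~\cite{MR13}. For the two axis directions, results saying that a path cannot go far on both sides of the seed appear in~\cite{MR13,IR}. The left-to-right order on curves is a standard tool for plane graphs; see Matuschke and Peis~\cite{MP}. We prove all the statements about tile assembly that we use.

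\subsection{New tools and future work}

The exponential in~\cite{MRW} comes from a counting argument in which the thickness of the path may grow by a large factor each time a new glue type is met. Theorem~\ref{thm:strip} rules out this growth in advance. To prove it, we look at the path from every direction, rather than only along the axes. We show that in each direction the path stays near the seed on at least one of the two sides. By continuity, there is a direction in which it does so on both sides.

This needs a shield lemma for oblique rays. We prove one by taking the envelope of all backward translates of a single curve, and reading the pumpable segment off that envelope. This replaces the dominant tiles and the induction of~\cite{MRW}.

We conjecture that the optimal threshold in Theorem~\ref{thm:main} is $\Theta(|\sigma|+|T|\log|T|)$, but we have not proved this. Theorem~\ref{thm:reach}(b) does not contradict the conjecture, because its seed has length $\Theta(m^2\ell)$. It does exclude a natural approach: the distance travelled past the seed is not bounded by $O(|T|\log h)$, or by $O(|T|\log(|T|+|\sigma|))$, even for directed systems.

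\subsection{Structure of the paper}

Section~\ref{sec:defs} fixes definitions, and Section~\ref{sec:shield} proves the shield lemma. Section~\ref{sec:proof} deduces Theorems~\ref{thm:strip}, \ref{thm:reach}(a) and~\ref{thm:main}. Section~\ref{sec:lower} gives the construction for Theorem~\ref{thm:reach}(b). The appendices treat the 2HAM and some elementary facts about curves.

\section{Definitions and preliminaries}\label{sec:defs}

\subsection{Abstract tile assembly model}

A \emph{tile type} is a unit square carrying a glue on each side, and each glue has a nonnegative integer strength. A \emph{tile} is a tile type together with a position in $\Z^2$. Tiles at adjacent positions \emph{bind} if their facing glues are equal and have positive strength. An \emph{assembly} is a set of tiles whose positions are distinct and form a connected subset of the grid.

A temperature~1 \emph{tile assembly system} $\mathcal T=(T,\sigma,1)$ consists of a finite set $T$ of tile types and a finite assembly $\sigma$, the \emph{seed}, which is held together by its bonds. An assembly is \emph{producible} if it can be obtained from $\sigma$ by adding tiles with types in $T$ one at a time, each binding to a tile already present. It is \emph{terminal} if no tile can be added. The system is \emph{directed} if exactly one producible assembly is terminal.

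The \emph{width} and \emph{height} of a set of tiles are the largest differences between its $x$-coordinates and between its $y$-coordinates. Throughout, $s$ is the Manhattan diameter of the seed, and
\[
n=|T|,\qquad W=2n+s .
\]
Rotating or reflecting a system by a symmetry of the grid changes none of the notions below.

\subsection{Paths, fragility and pumping}

A \emph{path} $P=P_0P_1\ldots$ is a finite or infinite sequence of tiles at distinct positions in which consecutive tiles bind. It is \emph{producible} if it avoids the positions of $\sigma$ and $P_0$ binds to a tile of $\sigma$. In that case $\sigma\cup P$ is a producible assembly. We write $P_{a..b}$ for $P_aP_{a+1}\ldots P_b$, and $P+v$ for the translate of $P$ by $v\in\Z^2$. In geometric statements, $P_a$ stands for the position of that tile.

Two sets of tiles \emph{conflict} if they have different tile types at a common position. Otherwise they \emph{agree}. The next two definitions are those of~\cite{MRW}.

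\begin{definition}[Fragile]
A producible path is \emph{fragile} if some producible assembly conflicts with it.
\end{definition}

\begin{definition}[Pumpable]
Let $a<b$ be indices of a producible path $P$, and let $v=P_b-P_a$. The \emph{pumping of $P$ between $a$ and $b$} is the infinite sequence
\[
P_{0..b}\,(P_{a+1..b}+v)\,(P_{a+1..b}+2v)\cdots .
\]
The path $P$ is \emph{pumpable} if one of its pumpings is a producible path.
\end{definition}

If a prefix of $P$ is pumpable or fragile, then so is $P$. It therefore suffices to consider finite paths.

\subsection{The plane}

\subsubsection{Drawings}

Let $P[a,b]$ be the polygonal arc through $P_a,P_{a+1},\dots,P_b$, and let $P(a,b]$ be the same arc without its first point. Fix a seed tile to which $P_0$ binds. The \emph{drawing} $K_t$ is the union of the positions of the seed, the unit segments between adjacent seed positions, the segment from the fixed seed tile to $P_0$, and $P[0,t]$.

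The set $K_t$ is connected, and it is disjoint from $P(t,t']$ for $t'>t$. Its lattice points are its \emph{vertices}. The vertex $P_a$ has \emph{time} $a$, and seed vertices have time $-1$.

\subsubsection{Frames and visibility}

A \emph{frame} is a pair $(\xi,\eta)$ of linear coordinates on $\mathbb R^2$ such that $\xi$ is injective on $\Z^2$. The words \emph{left} and \emph{right} refer to decreasing and increasing $\xi$. A line is \emph{vertical} if $\xi$ is constant on it, and \emph{up} and \emph{down} refer to motion along such a line with increasing and decreasing $\eta$. A vertical line thus contains at most one lattice point. Changing the sign of $\xi$ or of $\eta$ gives another frame. We keep the words north, south, east and west for the axes of the grid.

A vertex of $K_t$ is \emph{visible from below in $K_t$} if the ray going down from it meets $K_t$ only at that vertex. \emph{Visible from above} is defined with the ray going up.

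\subsubsection{Cuts}

A \emph{cut} is a simple polygonal curve, with finitely many pieces, that begins with a vertical ray coming from below and ends with a vertical ray going up. By the Jordan curve theorem, the complement of a cut $c$ has two components, each with boundary $c$. The \emph{left side} $\Left(c)$ contains the points far to the left, and the \emph{right side} $\Right(c)$ contains the points far to the right. Both are open. We order cuts by
\[
c\le c' \quad\Longleftrightarrow\quad \Right(c')\subseteq\Right(c).
\]
This partial order is invariant under translation. The following lemma is proved in Appendix~\ref{app:cuts}.

\begin{lemma}\label{lem:cuts}
Let $c$, $c'$ and $f$ be cuts.
\begin{enumerate}
\item[(a)] $c\le c'$ if and only if $c$ misses $\Right(c')$. In that case $c'$ misses $\Left(c)$.
\item[(b)] If $c\le f\le c'$, then $c\cap c'\subseteq f$.
\item[(c)] If $c\le c'$, then the points of $c\cap c'$ occur in the same order on both cuts.
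\item[(d)] $c$ and $c'$ have a least upper bound $c\vee c'$, and it is contained in $c\cup c'$.
\end{enumerate}
\end{lemma}

\section{A shield lemma for every direction}\label{sec:shield}

In this section we fix a producible path $P$ and a frame.

\begin{definition}[Shield]\label{def:shield}
Let $0\le i<j\le k$ be indices of $P$, and let $v=P_j-P_i$. The triple $(i,j,k)$ is a \emph{shield} if the following hold.
\begin{enumerate}
\item[(S1)] $P_i$ and $P_j$ have the same type, both are visible from below in $K_k$, and $\xi(v)>0$.
\item[(S2)] Some vertex of $K_i$ to the left of $P_i$ is visible from below in $K_k$.
\item[(S3)] $P_k$ is visible from above in $K_k$, and the ray going up from $P_k-v$ meets $P[i,k]$ at most at its starting point.
\end{enumerate}
\end{definition}

\begin{lemma}[Shield lemma]\label{lem:shield}
If $P$ has a shield, then $P$ is pumpable or fragile.
\end{lemma}

Fix a shield. Let $l^i$ and $l^j$ be the rays going down from $P_i$ and $P_j$, and let $l^k$ be the ray going up from $P_k$. By visibility, the curves
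\[
c=l^i\cup P[i,k]\cup l^k \qquad\text{and}\qquad d=l^j\cup P[j,k]\cup l^k
\]
are cuts.

\paragraph{Intuition for the proof of Lemma~\ref{lem:shield}.}
Everything that grew before $P_i$ lies to the left of $c$, so the right side of $c$ is free for pumping. We form the right envelope $e$ of $c,\,c-v,\,c-2v,\dots$. The translates of $e$ by multiples of $v$ may touch, but they never cross. The last place where $e$ ``advances by $v$'' turns out to be a segment of $P$ whose forward translates are disjoint and lie to the right of $c$. It remains to show that the two ends of this segment have the same type, and this is the only place where non-fragility is used.

\subsection{The past lies to the left}

\begin{claim}\label{cl:past}
We have $K_i\setminus\{P_i\}\subseteq\Left(c)$ and $K_j\setminus\{P_j\}\subseteq\Left(d)$. In particular, $K_k$ misses $\Right(c)$.
\end{claim}

\begin{proof}
Let $q$ be the vertex given by (S2). The ray going down from $q$ misses $c$, and far down it is to the left of $l^i$. Hence $q\in\Left(c)$. The set $K_i\setminus\{P_i\}$ is connected, contains $q$ and misses $c$, so it lies in $\Left(c)$. The same argument, with the same $q$, applies to $K_j$ and $d$. Finally, $K_k=K_i\cup P[i,k]$ and $P[i,k]\subseteq c$.
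\end{proof}

\subsection{The envelope and its last forward contact}

Since $\xi(v)>0$, we have $c-mv\le c$ for all large $m$. So the cut
\[
e=c\vee(c-v)\vee\dots\vee(c-Mv)
\]
is the same for all large $M$. It follows that $e=c\vee(e-v)$, and therefore
\begin{equation}\label{eq:env}
c\le e,\qquad c-v\le e-v\le e,\qquad e\subseteq c\cup(e-v).
\end{equation}

\begin{claim}\label{cl:segment}
There are indices $i\le a<b\le k$ such that $P_b-P_a=v$, $P[a,b]\subseteq e$ and $P(a,b]+v\subseteq\Right(e)$.
\end{claim}

\begin{proof}
Call the points of $e\cap(e-v)$ \emph{contacts}. Thus $z$ is a contact when both $z$ and $z+v$ are on $e$. Call a contact \emph{forward} if $z+v$ comes after $z$ on $e$. Lemma~\ref{lem:cuts}(c), applied to $e-v\le e$, shows that the map $z\mapsto z+v$ preserves the order along $e$ on the set of contacts.

\emph{A forward contact exists.} Far down, $e$ runs along one of the rays $l^i-mv$ with $m\ge0$, and $c\le e$ forces $m=0$. Since $e\subseteq c\cup(e-v)$, the curve $e$ follows $c$ until its first contact, or forever if there is none. If $e$ reaches $P_i$, then $P_i$ is a contact. Indeed $P_i=P_j-v$ lies on $c-v$, so Lemma~\ref{lem:cuts}(b) and~\eqref{eq:env} put it on $e-v$. Hence there is a first contact $z_0$, and the part of $e$ up to $z_0$ is contained in $l^i$. The point $z_0+v$ is not on $l^i$, so $z_0$ is forward.

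\emph{The last forward contact.} The set of contacts is compact, because the end rays of $e$ and $e-v$ are shifted with respect to each other. A limit of forward contacts is forward, because $z+v\ne z$. So there is a last forward contact $z$. Let $I$ be the arc of $e$ from $z$, excluded, to $z+v$, included.

If some $z'\in I$ were a contact, then $z'+v$ would come after $z+v$, hence after $z'$. So $z'$ would be a later forward contact. Thus $I$ contains no contact, and~\eqref{eq:env} gives $I\subseteq c$. It also follows that $I+v$ misses $e$. Since $I+v\subseteq e+v$ and $e\le e+v$, Lemma~\ref{lem:cuts}(a) yields
\[
I+v\subseteq\Right(e)\subseteq\Right(c).
\]

\emph{The arc is a segment of $P$.} The closure $\bar I$ is an arc of $c$, and $z$ precedes $z+v$ on $c$ by Lemma~\ref{lem:cuts}(c). We cannot have $z\in l^i\setminus\{P_i\}$, since $z+v$ would then be on $l^j\setminus\{P_j\}$, which misses $c$. So $z\in P[i,k]\cup l^k$. We cannot have $z+v\in l^k\setminus\{P_k\}$ either. In that case $z$ would lie on the open ray going up from $P_k-v$, which misses $P[i,k]$ by (S3) and misses $l^k$ because $\xi(v)\neq0$. Hence $\bar I\subseteq P[i,k]$.

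Finally, suppose that $z$ is not a lattice point. Then $z$ and $z+v$ are interior to two edges of $P[i,k]$, and the second edge is the translate of the first by $v$. Points of $I$ close to $z$ are then sent into $c$ by this translation, contrary to $I+v\subseteq\Right(c)$. So $\bar I=P[a,b]$ for some indices $i\le a<b\le k$.
\end{proof}

\subsection{The ends of the segment have the same type}

The next argument follows the method of~\cite{MRW}: we build a path that can grow both from $P_i$ and, after translation, from $P_j$.

\begin{claim}\label{cl:types}
Let $a$ and $b$ be as in Claim~\ref{cl:segment}. If $P$ is not fragile, then $P_a$ and $P_b$ have the same type.
\end{claim}

\begin{proof}
Since $l^j-v=l^i$, the cut $d-v$ is contained in $c\cup(c-v)$, which misses $\Right(e)$. Hence $d-v\le e$. The point $P_a$ is on $e$, so it is not in $\Left(d-v)$, and thus $P_b\notin\Left(d)$. By Claim~\ref{cl:past}, $b\ge j$. In particular the point $P_a=P_b-v$ lies on $d-v$.

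Let $f=c\vee(d-v)$. Then $c\le f\le e$, so $P_a\in f$ by Lemma~\ref{lem:cuts}(b). The simple curves $c$ and $d-v$ both begin with $l^i$, and $f$ is contained in their union, so $f$ also begins with $l^i$. By Lemma~\ref{lem:cuts}(c), the arc of $f$ from $P_i$ to $P_a$ is contained in $P[i,a]\cup(P[j,b]-v)$. It is therefore a simple walk $z_0z_1\ldots z_m$ in the grid, from $z_0=P_i$ to $z_m=P_a$, and each of its edges is an edge of one of the paths
\[
A=P_{i..k},\qquad B=P_{j..k}-v .
\]
The cut $f$ misses $\Left(c)$ and $\Left(d-v)$. Claim~\ref{cl:past} therefore gives
\begin{equation}\label{eq:free}
z_t\notin K_i\quad\text{and}\quad z_t+v\notin K_j\qquad(1\le t\le m).
\end{equation}

We construct, by induction on $t$, a path $Q_{0..t}$ with positions $z_0,\dots,z_t$ that agrees with both $A$ and $B$. By (S1) we can take $Q_0=P_i$. Given $Q_{0..t-1}$, choose one of $A$ and $B$ that contains the edge $z_{t-1}z_t$. Its tile at $z_{t-1}$ is $Q_{t-1}$. Let $Q_t$ be its tile at $z_t$, so that $Q_t$ binds to $Q_{t-1}$. By~\eqref{eq:free}, both
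\[
P_{0..i}\,Q_{1..t}\qquad\text{and}\qquad P_{0..j}\,(Q_{1..t}+v)
\]
are producible paths. As $P$ is not fragile, both agree with $P$. Hence $Q_t$ agrees with $A$ and with $B$.

At position $z_m$, the path $A$ has the type of $P_a$, and $B$ has the type of $P_b$. Both are equal to the type of $Q_m$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shield}}

\begin{proof}
Suppose that $P$ is not fragile. Take $a,b$ from Claim~\ref{cl:segment}, and let $I=P(a,b]$. Recall that $e\le e+v$. For $0\le t<t'$ we have
\[
I+tv\subseteq e+tv\qquad\text{and}\qquad I+t'v\subseteq\Right\bigl(e+(t'-1)v\bigr)\subseteq\Right(e+tv).
\]
So the arcs $I+tv$ are pairwise disjoint. For $t\ge1$ they lie in $\Right(e)\subseteq\Right(c)$, so they miss $K_k$ by Claim~\ref{cl:past}. By Claim~\ref{cl:types}, the last tile of each copy of $P_{a+1..b}$ binds to the first tile of the next. The pumping of $P$ between $a$ and $b$ is therefore a producible path.
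\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Intuition and roadmap}

Throughout this section $P$ is rigid, so it has no shield in any frame. Condition (S3) holds automatically when $P_k$ is the leftmost vertex so far. The first step uses this to bound the number of visible tiles at such a moment. The second step deduces that $P$ cannot go far both to the right and to the left, in any frame, and obtains Theorem~\ref{thm:strip}. The third step obtains (S3) in a different way, from two columns in which $P$ has the same vertical extent, and proves Theorem~\ref{thm:reach}(a). The fourth step combines the two bounds.

\subsection{First step: counting visible tiles}

Fix a frame. An \emph{anchor} of $K_k$ is a vertex of least time among those visible from below in $K_k$.

\begin{lemma}\label{lem:order}
Suppose that $P_k$ is visible from above in $K_k$, and let $q$ be an anchor of $K_k$. If $P_i$ and $P_j$ are visible from below in $K_k$ and $\xi(q)<\xi(P_i)<\xi(P_j)$, then $i<j$.
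\end{lemma}

\begin{proof}
Suppose that $j<i$. Join $q$ to $P_j$ by a simple arc in $K_j$, and add the rays going down from its two ends. The resulting simple curve separates the points far down between these rays from the points far up. Now consider the ray going down from $P_i$, the arc $P[i,k]$ and the ray going up from $P_k$. Their union connects these two regions and misses the curve, a contradiction.
\end{proof}

\begin{lemma}\label{lem:record}
Let $q$ be an anchor of $K_k$. If $P_k$ is the leftmost vertex of $K_k$, then at most $n$ tiles of $P$ to the right of $q$ are visible from below in $K_k$. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Otherwise two of these tiles, $P_i$ and $P_j$ with $\xi(P_i)<\xi(P_j)$, have the same type. The leftmost vertex $P_k$ is visible from above, so $i<j$ by Lemma~\ref{lem:order}. Thus (S1) holds, and $q$ gives (S2). The point $P_k-(P_j-P_i)$ is strictly to the left of $K_k$, which gives (S3). So $(i,j,k)$ is a shield, a contradiction. For the second statement, replace $\xi$ by $-\xi$.
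\end{proof}

\subsection{Second step: a rigid path lies in a thin strip}

Put the origin at a tile of the seed. Let $\Xi$ be the set of linear forms $\xi(x,y)=\alpha x+\beta y$ with $\max(|\alpha|,|\beta|)=1$. Such a form changes by at most $1$ along an edge of the grid, and by at most $s$ across the seed.

\begin{lemma}\label{lem:uturn}
For every $\xi\in\Xi$, either $\xi\le W$ on all of $\sigma\cup P$, or $\xi\ge-W$ on all of $\sigma\cup P$.
\end{lemma}

\begin{proof}
The conclusion is a closed condition on $\xi$. So we may assume that $\xi$ is injective on $\Z^2$, and complete it to a frame $(\xi,\eta)$.

Suppose that the conclusion fails. Then the leftmost and rightmost vertices of $\sigma\cup P$ both belong to $P$. Changing the sign of $\xi$ if necessary, assume that the rightmost one, $P_r$, comes first. We have $\xi(P_r)>W$. Let $k>r$ be the least index such that $P_k$ is the leftmost vertex of $K_k$.

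\emph{One side of $K_r$ stays visible.} Let $S$ be the smallest closed vertical strip containing $K_r$. The tiles $P_t$ with $r<t<k$ lie in $S$, so $P(r,k]\cap S$ is connected. A simple arc in $K_r$, from its leftmost vertex to $P_r$, divides $S$ into a lower and an upper part. The open rays going down from vertices visible from below in $K_r$ lie in the lower part. The open rays going up from vertices visible from above lie in the upper part. Since $P(r,k]$ misses $K_r$, it misses one of these two families of rays. Changing the sign of $\eta$ if necessary, assume that it misses the first.

Let $V$ be the set of vertices visible from below in $K_r$. They are exactly the vertices of $K_r$ that are visible from below in $K_k$. An anchor $q$ of $K_r$ is therefore also an anchor of $K_k$. Apply Lemma~\ref{lem:record} to $K_k$ and, with left and right exchanged, to $K_r$. It shows that $V$ contains at most $n$ tiles of $P$ on each side of $q$.

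\emph{The set $V$ has no large gaps.} It contains the leftmost and rightmost vertices of $K_r$. Let $J$ be the open interval between two consecutive values of $\xi$ on $V$. For $t\in J$, the lowest point of $K_r$ on the line $\xi=t$ is not a vertex, so it is interior to an edge. No edge is vertical, and edges meet only at vertices, so this edge is locally constant as a function of $t$. It is therefore the same for all $t\in J$, and $J$ has length at most $1$.

If $q$ is a tile of $P$, then $V$ contains no seed vertex. So $|V|\le2n+1$, and $\xi$ varies by at most $2n$ on $K_r$. If $q$ is a seed vertex, then the seed vertices of $V$ have their values in an interval of length at most $s$ containing $\xi(q)$. At most $n$ elements of $V$ lie beyond each end of the smallest such interval, so $\xi$ varies by at most $2n+s=W$ on $K_r$. Both cases contradict $\xi(P_r)>W$, since $K_r$ contains the origin.
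\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Let $F$ be the set of $\xi\in\Xi$ such that $\xi\le W$ on $\sigma\cup P$. It is closed, and $F\cup(-F)=\Xi$ by Lemma~\ref{lem:uturn}. The set $\Xi$ is the boundary of a square, so it is connected. Hence the two nonempty closed sets $F$ and $-F$ have a common element $\xi$, and $|\xi|\le W$ on $\sigma\cup P$. Up to sign and an exchange of the axes, $\xi=y-\mu x$ with $|\mu|\le1$.
\end{proof}

\subsection{Third step: equal spans give a shield}

We now adapt the span argument of~\cite[Section~4]{MRW} to Definition~\ref{def:shield}, using a slightly tilted frame.

\begin{proof}[Proof of Theorem~\ref{thm:reach}(a)]
Let $x_\sigma$ and $X$ be the easternmost columns of $\sigma$ and $P$. We may assume that $X>x_\sigma$. Let $P_N$ be the first tile of $P$ in column $X$. Use the frame $\xi=x+\varepsilon y$, $\eta=y$, where $\varepsilon>0$ is irrational and $1/\varepsilon$ exceeds the height of $\sigma\cup P$. Vertices in different columns are then ordered by $\xi$ as they are by $x$. In particular, $P_N$ is the rightmost vertex of $K_N$.

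For an integer $x$ with $x_\sigma<x<X$, the open slab between columns $x$ and $x+1$ meets $K_N$ in one or more east--west edges of $P$, and in nothing else. Let $u_x$ be the west end of the southernmost of these edges, and let $w_x$ be the east end of the northernmost. Then
\[
w_x-u_x=(1,h_x)\qquad\text{with } h_x\in\{0,1,\dots,h\}.
\]
The ray going down from $u_x$ has direction $(\varepsilon,-1)$. It stays in the slab until it is south of all of $K_N$, so $u_x$ is visible from below in $K_N$. Likewise $w_x$ is visible from above. Call $x$ \emph{upward} if $u_x$ precedes $w_x$ on $P$, and \emph{downward} otherwise.

Let $q$ be an anchor of $K_N$. By Lemma~\ref{lem:record}, $u_x$ is strictly to the right of $q$ for all but at most $n+1$ values of $x$. Suppose that more than $n(h+1)$ of the remaining values are upward. Then there are two of them, $x<x'$, such that $u_x$ and $u_{x'}$ have the same type and $h_x=h_{x'}$. Define $i,j,k$ by
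\[
P_i=u_x,\qquad P_j=u_{x'},\qquad P_k=w_{x'} .
\]
We have $i<j$ by Lemma~\ref{lem:order} applied to $K_N$, and $j<k$ because $x'$ is upward. A vertex of $K_k$ that is visible in $K_N$ is visible in $K_k$, so (S1) holds and $q$ gives (S2). The point $P_k-(P_j-P_i)$ is $w_x$, which is visible from above in $K_N$, so (S3) holds. Thus $(i,j,k)$ is a shield, a contradiction.

Hence at most $n(h+2)+1$ values of $x$ are upward. Replacing $\eta$ by $-\eta$ exchanges the roles of $u_x$ and $w_x$, and gives the same bound for downward values. Therefore $X-x_\sigma-1\le 2n(h+2)+2$.
\end{proof}

\subsection{Fourth step: combining the bounds}

\begin{theorem}\label{thm:final}
If $P$ is rigid, then the width and the height of $\sigma\cup P$ are less than $4(n+1)(W+1)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:strip}, we may assume that $|y-\mu x|\le W$ on $\sigma\cup P$, with $|\mu|\le1$. By Lemma~\ref{lem:uturn} for $\xi=x$, and a reflection if needed, we may also assume that $x\ge-W$ on $\sigma\cup P$. The seed satisfies $x\le s$. Theorem~\ref{thm:reach}(a) with $h=2W$ now bounds the width of $\sigma\cup P$ by
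\[
W+s+2n(2W+2)+3 .
\]
Since $|\mu|\le1$, the height exceeds the width by at most $2W$. Using $s=W-2n$, both are at most
\[
(4n+4)W+2n+3<4(n+1)(W+1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $W+1\le2|T|+|\sigma|$. By Theorem~\ref{thm:final}, a finite prefix of the stated width or height is not rigid. So this prefix, and hence the whole path, is pumpable or fragile.
\end{proof}

\section{The bound for strips is tight}\label{sec:lower}

We prove Theorem~\ref{thm:reach}(b). The tile set fills the plane periodically, so nothing is fragile, and the only task is to defeat every pumping. The path advances in $m$ rounds. In each round it returns deep into a comb-shaped seed, so that any segment spanning several rounds collides with the seed when it is repeated.

\subsection{The construction}

Let $\Lambda=(\ell+3)\Z\times8\Z$. Take one glue of strength $1$ for each class of grid edges modulo $\Lambda$. Take one tile type for each of the $8(\ell+3)$ classes of positions, carrying the glues of the four incident edges. These types form a $\Lambda$-periodic tiling $\gamma$ of the plane, and any tile that binds to a tile of $\gamma$ belongs to $\gamma$.

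The seed and the path will be parts of $\gamma$, so we only give their positions. Every producible assembly is then part of $\gamma$. Hence the system is directed and no path is fragile. Moreover, a pumping with vector $v$ can be producible only if $v\in\Lambda$.

Let $X_r=1+r\ell$, $D=m\ell+4$ and $E=mD+1$. The seed consists of the following positions:
\begin{itemize}
\item the \emph{wall}: $x=-E$ and $-12m\le y\le-1$;
\item the \emph{block}: $-E\le x\le0$ and $-12m\le y\le-8m-1$;
\item for $0\le r<2m$, the \emph{tooth} $-E\le x\le0$, $y=-4r-1$, and the \emph{stub} $(0,-4r-4)$.
\end{itemize}
Each stub rests on the next tooth or on the block, so the seed is connected.

Round $r$ of the path, for $0\le r<m$, uses the band of rows $-4r-1,\dots,-4r-4$. We call these its rows 1 to 4. The round starts in column $X_r$ of row 1 and has four parts (Figure~\ref{fig:comb}).
\begin{enumerate}
\item The \emph{advance} goes east along row 1 to column $X_{r+1}+2$.
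\item The \emph{hook} goes south to row 4, one step west, and north to row 2.
\item The \emph{return} goes west along row 2 to column $-(r+1)D$.
\item The \emph{run} goes south to row 4 and then east to column $X_{r+1}$. It avoids the stub by passing through columns $-1,0,1$ of row 3.
\end{enumerate}
One step south then begins the next round. The resulting path $P$ is self-avoiding, avoids the seed, and starts at $(1,-1)$, next to a tooth. It is therefore producible. Its easternmost column is $m\ell+3<D$, and that of the seed is $0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3]
\draw[line width=3pt,gray!60] (0,-1)--(-10,-1)--(-10,-14);
\foreach \y in {-5,-9,-13}{\draw[line width=3pt,gray!60] (-10,\y)--(0,\y)--(0,\y+1);}
\draw[thick,->] (1,-1)--(6,-1)--(6,-4)--(5,-4)--(5,-2)--(-3,-2)--(-3,-4)--(-1,-4)--(-1,-3)--(1,-3)--(1,-4)--(4,-4)
--(4,-5)--(9,-5)--(9,-8)--(8,-8)--(8,-6)--(-6,-6)--(-6,-8)--(-1,-8)--(-1,-7)--(1,-7)--(1,-8)--(7,-8)
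--(7,-9)--(12,-9)--(12,-12)--(11,-12)--(11,-10)--(-9,-10)--(-9,-12)--(-1,-12)--(-1,-11)--(1,-11)--(1,-12)--(10,-12);
\fill (1,-1) circle (0.25);
\end{tikzpicture}
\caption{Three rounds of $P$ (black) and the top of the seed (grey). Distances west of column $0$ are not to scale.}
\label{fig:comb}
\end{figure}

\subsection{No pumping is producible}

\begin{proof}[Proof of Theorem~\ref{thm:reach}(b)]
Let $a<b$ be indices with $v=(v_x,v_y)=P_b-P_a\in\Lambda$. Let $Q$ be the part of the pumping that follows $P_b$. It is an infinite walk in the grid. We show that $Q$ meets $\sigma\cup P_{0..b}$.

\emph{Case 1: $v_y=0$.} Then $P_{a..b}$ lies in a single round $r$, and $Q$ stays in the band of that round. If $v_x<0$, then $Q$ meets the wall.

If $v_x>0$, then $v_x\ge\ell+3$. Row 1 contains only the advance, which has width $\ell+2$. The tiles of row 2 are visited from east to west. In rows 3 and 4, the hook has width $1$, comes before the run and lies east of it. So $P_a$ and $P_b$ both belong to the run, in rows 3 and 4. Then $Q$ travels east within these two rows. It meets the hook of round $r$, which occupies both rows in column $X_{r+1}+1$.

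\emph{Case 2: $v_y\ne0$.} Since $v_y$ is a multiple of $8$, we have $v_y<0$, and $P_b$ lies $|v_y|/4\ge2$ rounds after $P_a$. Also $|v_y|<4m$. Let $P_a$ be in round $r-1$. Then all of round $r$ belongs to $P_{a+1..b}$. The column of $P_a$ is at least $-rD$ and that of $P_b$ is less than $D$, so $v_x<(r+1)D$.

If $v_x>0$, the run of round $r$ therefore contains the position $(-v_x,-4r-4)$. Its translate by $v$ is $(0,-4r-4+v_y)$. This is a stub, because $r+|v_y|/4<2m$.

If $v_x\le0$, consider the position $z=(-1,-4r-4)$ of that run. Since $|v_y|<4m$, there is $t\ge1$ such that $z+tv$ lies in a row of the block. Its column is negative, so it is either in the block or west of the wall. In the second case, $Q$ visits column $-E$ before reaching $z+tv$. Translation by $v$ maps bands of four rows to bands, so $Q$ never moves to a more northern band. As $z+tv$ is in the last row of its band, the visit to column $-E$ is in a row between $-12m$ and $-1$. So $Q$ meets the wall.

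Thus $P$ is not pumpable. It is not fragile either, so it is rigid.
\end{proof}

\appendix

\section{The two-handed model}

The temperature~1 2HAM has no seed. Any two producible assemblies may be joined if they can be placed without overlap so that some pair of their tiles binds~\cite{2HAM}. In this model we call a path $P$ pumpable if one of its pumpings is a path, in which case every prefix of that pumping is producible. We call it fragile if some producible assembly can be placed so that it contains the tile $P_0$ and conflicts with $P$. The reduction below is the one used in~\cite[Appendix~A]{MRW}, with $P_0$ as the seed.

\begin{proof}[Proof of Corollary~\ref{cor:2ham}]
We may assume that $P$ is finite. In the aTAM system with tile set $T$ and seed $\{P_0\}$, the path $P_1P_2\ldots$ is producible, and $W=2|T|$. By Theorem~\ref{thm:final}, this path is pumpable or fragile. Every finite producible assembly of this system contains $P_0$, and is producible in the 2HAM by adding one tile at a time. The corollary follows.
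\end{proof}

\section{Lemmas on cuts}\label{app:cuts}

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
(a) If $\Right(c')\subseteq\Right(c)$, then $c$ misses $\Right(c')$. Conversely, if $c$ misses the connected set $\Right(c')$, then that set lies on one side of $c$. This side is $\Right(c)$, since it contains points far to the right. In that case $c'$ lies in the closure of $\Right(c)$, which misses $\Left(c)$.

(b) By (a), a point of $c$ is not in $\Right(f)$, and a point of $c'$ is not in $\Left(f)$.

(c) Let $p\in c\cap c'$. Join $p$ to the far left by a simple polygonal curve in $\Left(c)$, and to the far right by one in $\Right(c')$, each ending with a ray on which $\eta$ is constant. By (a), their union is a simple curve that meets each of $c$ and $c'$ only at $p$. It separates the lower rays of the cuts, far down, from their upper rays, far up. So on both cuts the points before $p$ lie on its lower side, and the points after $p$ lie on its upper side.

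(d) Take a large rectangle $B$, in the coordinates of the frame, whose interior contains all of $c\cup c'$ except for parts of the vertical rays. Let $G$ be the plane graph formed by the boundary of $B$ and $(c\cup c')\cap B$. It is obtained from a cycle by repeatedly adding an arc between two distinct existing points: first $c\cap B$, and then the pieces of $c'\cap B$ not already present. So $G$ is 2-connected, and each of its faces is bounded by a cycle~\cite[Section~4.2]{Die}.

The inner face along the right side of $B$ lies in $\Right(c)\cap\Right(c')$. Its boundary thus consists of an arc of the boundary of $B$, running from the rightmost lower ray to the rightmost upper ray, and a simple arc in $c\cup c'$. Extend the latter arc by those two rays. This gives a cut $f\subseteq c\cup c'$ whose right side misses $c\cup c'$, so $f$ is an upper bound of $c$ and $c'$ by (a). If $g$ is any upper bound, then $\Right(g)$ misses $c\cup c'$, hence misses $f$, and so $f\le g$.
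\end{proof}

\end{document}
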